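\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip\textit{Step #1 (#2):} }

\title{Well-posedness of an integro-differential model for active Brownian particles without the density constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an advection-diffusion equation in position and orientation for active Brownian particles whose speed is proportional to $1-\rho$, where $\rho$ is the spatial density. Bruna, Burger, Esposito and Schulz proved its global well-posedness on the two-dimensional torus for nonnegative $L^2$ data with $\rho_0\le1$. We remove the condition $\rho_0\le 1$, for all values of the parameters. The solution is smooth for positive times and, after any positive time, satisfies bounds that depend on the datum only through its mass. Existence and uniqueness extend to nonnegative measures whose spatial density lies in the scale-critical Lebesgue space, both on the two-dimensional torus and in $\R^d$ for every $d\ge2$. On the torus, existence extends to all finite nonnegative measures. The proof combines a scale-invariant estimate, obtained by integrating along the direction of motion, with a Liouville theorem.
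\end{abstract}

\section{Introduction}

The subject of this paper is global existence, uniqueness and regularity, for data of arbitrary size, for the equation
\begin{equation}\label{model}
\partial_t f+\Pe\,\nabla\cdot[(1-\rho)f\e]=D_e\Delta f+\partial_\theta^2f,
\qquad \rho(t,x)=\int_0^{2\pi}f(t,x,\theta)\ud\theta .
\end{equation}
Here $f$ is the density of self-propelled particles with position $x\in\T^2$, $\T=\R/2\pi\mathbb Z$, and orientation $\e=(\cos\theta,\sin\theta)$. The P\'eclet number $\Pe$ and the diffusion coefficient $D_e$ are positive constants. The equation is a continuum model for active Brownian particles with short-range repulsion \cite{Speck,BBESmodel}. Integration in the angle gives
\begin{equation}\label{rhoeq}
\partial_t\rho+\Pe\,\nabla\cdot[(1-\rho)\p]=D_e\Delta\rho,\qquad \p=\int_0^{2\pi}\e f\ud\theta .
\end{equation}

Bruna, Burger, Esposito and Schulz \cite{BBES} proved that \eqref{model} has a unique global weak solution if $f_0\in L^2$ is nonnegative and $\rho_0\le1$. Under the same bound on $\rho_0$ they constructed very weak solutions for data that are measures in the angle. Alasio, Guerand and Schulz \cite{AGS}, again for $\rho_0\le1$, proved smoothness for positive times and uniform boundedness for bounded data. They also showed that a very weak solution agrees with a weak one from almost every positive time on. Variants with degenerate diffusion are studied in \cite{BS,AS,Schulz}, and the linear stability of homogeneous states in \cite{CEG}. To our knowledge, all previous large-data existence results for \eqref{model} assume $\rho_0\le1$.

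This assumption is natural in the derivation of the model, and it is also the basis of the existing analysis. It is propagated by \eqref{rhoeq}, so the drift is bounded and linear estimates apply. Where $\rho>1$ the drift is reversed and has no a priori bound. The flux is then quadratic in the unknown and does not cancel in the $L^2$ estimate. At high density the equation has the Navier--Stokes scaling
\begin{equation}\label{scaling}
f(t,x,\e)\mapsto\lambda f(\lambda^2t,\lambda x,\e).
\end{equation}
In dimension $d$ the critical Lebesgue space for $\rho$ is thus $L^d$, while mass and entropy control only $L^1$ and $L\log L$. These bounds alone do not exclude blow-up in finite time.

We show that blow-up does not occur. The drift is parallel to $\e$, so it does not change the integral of $f(t,\cdot,\e)$ over a line with direction $\e$, and such integrals are invariant under \eqref{scaling}. We turn this observation into a bound on the heat potential of $\rho^2$, using a test function that is monotone along $\e$ and accounts for the angular diffusion. The bound is critical but not small. A Liouville theorem then upgrades it to a bound on $\rho$.

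Several of the tools have precedents. Multipliers that are monotone along free trajectories are classical in kinetic theory \cite{LP}. The derivation of universal bounds from a Liouville theorem follows the scheme of \cite{PQS}. The weight in Lemma~\ref{lem:mean} is in the spirit of the iterated exponentials of Bensoussan and Frehse \cite{BF}, and is an analytic counterpart of the reverse H\"older inequality for exponentials of BMO martingales \cite{Kaz}. The functionals of Section~\ref{sec:measure} are modelled on the one-dimensional interaction functionals of Varadhan and Bony; see \cite{GP}.

Section~\ref{sec:main} states the results. Section~\ref{sec:apriori} contains the entropy estimate and the critical estimate, and Section~\ref{sec:reg} derives uniform regularity from them. Existence and uniqueness are proved in Section~\ref{sec:wp}. Section~\ref{sec:measure} treats general measures as initial data. The appendix contains the computations for the test function.

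\section{Preliminaries and main results}\label{sec:main}

The spatial domain is either $\Omega=\T^2$, in which case $d=2$, or $\Omega=\R^d$ with $d\ge2$. We write $\Sp$ for the unit sphere of $\R^d$ and $\Upsilon=\Omega\times\Sp$. In general dimension, $\partial_\theta^2$ in \eqref{model} is replaced by the Laplace--Beltrami operator $\Delta_\Sp$, and angular integrals are taken over $\Sp$. The operators $\nabla$ and $\Delta$ act on $x$ only. Functions on the torus are identified with periodic functions on $\R^2$, and $G_t(x)=(4\pi t)^{-d/2}\exp(-|x|^2/4t)$. We set
\[
E=H^{-d/2}(\Sp),\qquad X_T=L^{d+2}((0,T)\times\Omega;E).
\]
The space $E$ contains the finite measures on $\Sp$, and the $E$-norm of a nonnegative measure is comparable to its mass.

\begin{definition}[Notions of solution]\label{def:sol}
Let $f_0$ be a finite measure on $\Upsilon$. A \emph{solution} on $(0,T)$ with datum $f_0$ is a function $f\in L^2_{loc}([0,T)\times\Omega;E)$ such that, with $\rho=\langle f,1\rangle$,
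\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\big\langle f,\ \partial_t\varphi+\Pe(1-\rho)\e\cdot\nabla\varphi+D_e\Delta\varphi+\Delta_\Sp\varphi\big\rangle\ud x\ud t+\int_\Upsilon\varphi(0)\ud f_0=0
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\Upsilon)$. For $\Omega=\T^2$, a \emph{weak solution} is a solution with
\[
f\in C([0,T];L^2(\Upsilon))\cap L^2(0,T;H^1(\Upsilon)),\qquad \partial_tf\in L^2(0,T;H^1(\Upsilon)').
\]
\end{definition}

The second notion is that of \cite{BBES}, without the restriction on $\rho_0$. Neither notion imposes a sign on $f$. Our main result is the following.

\begin{theorem}[Existence and uniqueness without the density constraint]\label{thm:main}
Let $\Omega=\T^2$ and $\Pe,D_e>0$, and let $f_0\in L^2(\Upsilon)$ be nonnegative. For every $T>0$ there is a unique weak solution of \eqref{model} on $(0,T)$ with datum $f_0$. The resulting global solution is nonnegative and smooth for $t>0$. If the mass of $f_0$ is at most $M$, then
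\begin{equation}\label{universal}
\sup_{t\ge\delta}\|f(t)\|_{C^k(\Upsilon)}\le C(k,\delta,M,\Pe,D_e,\Omega)\qquad\text{for all }\delta>0,\ k\in\mathbb N .
\end{equation}
\end{theorem}

No regularity in the angle is needed, and in the whole space the dimension is arbitrary.

\begin{theorem}[Well-posedness for critical data]\label{thm:critical}
Let $\Omega=\T^2$, or $\Omega=\R^d$ with $d\ge2$. Let $f_0$ be a finite nonnegative measure on $\Upsilon$ whose spatial marginal $\rho_0$ belongs to $L^d(\Omega)$. For every $T>0$ there is exactly one solution in $X_T$ with datum $f_0$. The resulting global solution is nonnegative, is smooth for $t>0$, and satisfies \eqref{universal}.
\end{theorem}

\begin{remark}\label{rem:veryweak}
On $\T^2$ these data are exactly the nonnegative elements of $L^2(\Omega;H^1(\T)')$. Ladyzhenskaya's inequality, applied to $x\mapsto\|f(t,x)\|_E$, gives
\[
L^\infty(0,T;L^2(\Omega;E))\cap L^2(0,T;H^1(\Omega;E))\subset X_T .
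\]
Hence weak solutions, and the very weak solutions of \cite{BBES}, belong to $X_T$. In particular, very weak solutions are determined by their initial datum.
\end{remark}

For existence on the torus, the assumption on $\rho_0$ can be dropped altogether.

\begin{theorem}[Existence for arbitrary measures]\label{thm:measure}
Let $\Omega=\T^2$ and let $f_0$ be any finite nonnegative measure on $\Upsilon$. There is a nonnegative solution on $(0,\infty)$ with datum $f_0$ which is smooth for $t>0$ and satisfies \eqref{universal}. Moreover, $f(t)\to f_0$ weakly as measures when $t\to0$.
\end{theorem}

We do not prove uniqueness in Theorem~\ref{thm:measure} when $\rho_0\notin L^2$. Our argument does not cover tori of dimension $d\ge3$. The constant in \eqref{universal} comes from a compactness argument and is not explicit.

For the proofs, put $\beta=\Pe/\sqrt{D_e}$ and replace $f$ by $\beta f(t,\sqrt{D_e}\,x,-\e)$. The equation becomes
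\begin{equation}\label{norm}
\partial_tf+\e\cdot\nabla(\rho f)=\mathcal Lf,\qquad \mathcal L=\Delta+\Delta_\Sp+\beta\,\e\cdot\nabla .
\end{equation}
The mass and the period change by fixed factors, and we keep the same notation for them. Unless indicated otherwise, the constants $c,C>0$ depend only on $M$, $\beta$ and $\Omega$.

\section{A priori estimates}\label{sec:apriori}

By a \emph{classical solution} we mean a smooth nonnegative solution of \eqref{norm} on $(0,T)\times\Upsilon$, with mass at most $M$ at all times, which is bounded together with each of its derivatives on $[t_1,t_2]\times\Upsilon$ whenever $0<t_1<t_2<T$.

\subsection{Entropy dissipation}

Let $\Omega$ be the torus. A nonzero classical solution is positive by the strong maximum principle, and we disregard the zero solution. Set
\[
j(t,x)=\int_\Sp\frac{|\nabla f|^2}{f}\ud\e,\qquad J(t)=\int_\Upsilon\frac{|\nabla f|^2+|\partial_\theta f|^2}{f}.
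\]
The Cauchy--Schwarz and Sobolev inequalities give
\begin{equation}\label{CS}
|\nabla\rho|,\ |\nabla\cdot\p|\le\int_\Sp|\nabla f|\ud\e\le\sqrt{\rho j},\qquad
\|f\|_{W^{1,1}(\Upsilon)}^2+\|f\|_{L^{3/2}(\Upsilon)}^2+\|\rho\|_{L^2(\Omega)}^2\le C(1+J).
\end{equation}

\begin{lemma}\label{lem:entropy}
If $0<t_1<t_2<T$ and $t_2-t_1\le1$, then $\int_{t_1}^{t_2}J\ud t\le C\log(2+1/t_1)$.
\end{lemma}

\begin{proof}
Let $H=\int_\Upsilon f\log f+\int_\Omega\rho\log\rho$, so that $H\ge-C$. Integration by parts gives
\[
\frac{\mathrm d}{\mathrm dt}\int_\Upsilon f\log f=-J-\int_\Omega\p\cdot\nabla\rho,\qquad
\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho\log\rho=-\int_\Omega\frac{|\nabla\rho|^2}{\rho}+\int_\Omega\Big(1-\frac\beta\rho\Big)\p\cdot\nabla\rho .
\]
Since $|\p|\le\rho$ and $\beta|\nabla\rho|\le|\nabla\rho|^2/\rho+\beta^2\rho/4$, the sum satisfies
\begin{equation}\label{entropy}
H'+J\le\beta^2M/4 .
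\end{equation}
For $g\in\{f,\rho\}$, of mass $m\le M$, Jensen's inequality gives $\int g\log g\le2m\log(m^{-1}\int g^{3/2})$. By \eqref{CS}, $H\le C_1\log(2+J)$. Thus $y=\exp(H/C_1)$ satisfies $y\le 2+J$, and \eqref{entropy} yields $C_1y'\le y(C_2-y)$ with $C_2=2+\beta^2M/4$. Comparison with the supersolutions $C_2+C_1/(t-\eps)$ gives $y(t)\le C_2+C_1/t$. Hence $H(t_1)\le C\log(2+1/t_1)$, and it remains to integrate \eqref{entropy}.
\end{proof}

\subsection{A scale-invariant estimate}

For $(x,\e)\in\R^d\times\Sp$ let $\tau=x\cdot\e$ and $\sigma=|x|^2-\tau^2$, and put $n=d-1$. For $h>0$ define
\begin{equation}\label{V}
V_h(x,\e)=h^{-n/2}\exp\Big(-\frac{\sigma}{4a(\tau)h}\Big)F\Big(\frac{\tau}{\sqrt h}\Big),
\end{equation}
where
\[
a(\tau)=1+\min\{\tau,0\}^2,\qquad F(z)=\int_z^\infty\exp(-u^2/4)\ud u .
\]
This function is concentrated near the half-line of points from which the direction $\e$ leads to the origin. The factor $a$ accounts for the transverse spreading caused by angular diffusion. The following properties are checked in Appendix~\ref{app}.

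\begin{lemma}\label{lem:V}
The function $V_h$ is locally $C^{1,1}$, and:
\begin{enumerate}
\item[(i)] $0<V_h\le Ch^{-n/2}$, and $V_h\ge ch^{-n/2}$ for $|x|\le\sqrt h$;
\item[(ii)] $\e\cdot\nabla V_h\le-G_h(x)$;
\item[(iii)] $|(\Delta+\Delta_\Sp-\partial_h)V_h|+|\nabla V_h|+V_h\le Ch^{-1/2}V_{2h}$ a.e., for $0<h\le2$.
\end{enumerate}
\end{lemma}

Let $\chi=1$ if $\Omega=\R^d$, and $\chi(x)=\exp(-\sqrt{1+|x|^2})$ if $\Omega$ is the torus. In both cases $|\nabla\chi|+|\Delta\chi|\le C\chi$. For a classical solution and $0\le\eps<1$, define
\begin{align*}
P(t,h,x_0)&=\int_{\R^d\times\Sp}(\chi V_h)(x-x_0,\e)\,f(t,x,\e)\ud x\ud\e,\qquad
N_\eps(t)=1+\sup_{x_0,\ h>\eps}P(t,h,x_0),\\
\mathcal R(t)&=\sup_{x_0,\ h>0}\int_{\R^d\times\Sp}(|\nabla\chi|V_h)(x-x_0,\e)\,(\rho f)(t,x,\e)\ud x\ud\e,
\end{align*}
and write $N=N_0$. By (i), $P\le Ch^{-n/2}$. The remainder $\mathcal R$ vanishes in the whole space. On the torus it measures the flux from distant periodic cells, and it is essential that it can be bounded \emph{linearly} in $N$.

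\begin{lemma}\label{lem:torus}
On the torus, $N\le C(1+J)^{1/2}$ and $\mathcal R\le CN(1+J)$ at every time.
\end{lemma}

\begin{proof}
\textit{Step 1 (trace inequality):} Fix $\e$ and use orthogonal coordinates $(\tau,s)$, so that $\sigma=s^2$. For smooth periodic $g$ we have $\int V_h\ud s\le C\sqrt{a(\tau)}$ and $\sup_s|\chi g|\le\int|\partial_s(\chi g)|\ud s$. Therefore
\begin{equation}\label{trace}
\int_{\R^2}\chi V_h|g|\ud x\le C\int_{\R^2}\sqrt{1+|x|^2}\,\chi\,(|g|+|\nabla g|)\ud x\le C\|g\|_{W^{1,1}(\Omega)} .
\end{equation}
Apply this to the translates of $f(t,\cdot,\e)$ and integrate in $\e$. By \eqref{CS}, the first claim follows.

\step{2}{cubic estimate} By Lemma~\ref{lem:V}(i) with $h=r^2$, the average of $\rho$ over any disc of radius $r\le1$ is at most $CN/r$. We now use Hedberg's argument \cite{Hed}. Let $\mathcal M$ be the centred maximal function of $|\nabla\rho|$ over radii at most one. Poincar\'e's inequality on dyadic discs shows that $\rho(x)$ differs from its average over $B_r(x)$ by at most $Cr\mathcal M(x)$. If $\mathcal M(x)\ge N$, take $r=(N/\mathcal M(x))^{1/2}$. Otherwise take $r=1$ and use the mass bound. In both cases $\rho^2\le C+CN\mathcal M$. The maximal theorem in $L^{3/2}$ and \eqref{CS} give
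\[
\|\rho\|_{L^3}^2\le C+CN\|\nabla\rho\|_{L^{3/2}}\le C+CN\|\rho\|_{L^3}^{1/2}J^{1/2}.
\]
Since $N\ge1$, it follows that $\|\rho\|_{L^3}^{3/2}\le CN(1+J)^{1/2}$.

\step{3}{the remainder} Apply \eqref{trace} to the translates of $\rho f$ and integrate in $\e$. This gives
\[
\mathcal R\le C\int_\Omega\big(\rho^2+\rho^{3/2}j^{1/2}\big)\le C\|\rho\|_{L^3}^{3/2}(1+J)^{1/2}\le CN(1+J).\qedhere
\]
\end{proof}

\begin{proposition}[Critical estimate]\label{prop:critical}
For every $\delta\in(0,1]$ there are $\delta_0\in(0,\delta/4]$ and $K>0$, depending only on $\delta,M,\beta,\Omega$, such that every classical solution satisfies
\begin{equation}\label{kato}
\int_{t-\delta_0}^t\int_{B_1(x_0)}G_{t-s}(x-x_0)\,\rho(s,x)^2\ud x\ud s\le K\qquad\text{for }\delta\le t<T,\ x_0\in\R^d .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1 (testing the equation):} Let $0<t_1<t_2<T$ with $t_2-t_1\le1$, and let $\eps<h\le1$. Test \eqref{norm} on $[t_1,t_2]$ with $(\chi V_{h+t_2-s})(x-x_0,\e)$. This is justified by a cutoff in $x$, because $\rho$ is bounded and $\chi(\cdot-x_0)f$ is integrable. By Lemma~\ref{lem:V}(ii) and (iii), for $h'\le2$,
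\begin{gather*}
\e\cdot\nabla(\chi V_{h'})\le-\chi G_{h'}+|\nabla\chi|V_{h'},\\
|(\Delta+\Delta_\Sp-\beta\e\cdot\nabla-\partial_{h'})(\chi V_{h'})|\le C(h')^{-1/2}\chi V_{2h'} .
\end{gather*}
The first expression is multiplied by $\rho f\ge0$, and $\int_\Sp\rho f\ud\e=\rho^2$. We obtain
\begin{multline}\label{key}
P(t_2,h,x_0)+\int_{t_1}^{t_2}\!\!\int_{\R^d}(\chi G_{h+t_2-s})(x-x_0)\,\rho^2\ud x\ud s\\
\le P(t_1,h+t_2-t_1,x_0)+C\int_{t_1}^{t_2}\frac{N_\eps(s)}{\sqrt{t_2-s}}\ud s+\int_{t_1}^{t_2}\mathcal R\ud s .
\end{multline}
For $h\ge1$ we simply have $P\le C$. Fix $t\in[\delta,T)$ and put $t_0=t-2\delta_0\ge\delta/2$.

\step{2}{the whole space} Let $\eps>0$, so that $Y=\sup_{t_0<s\le t}(s-t_0)^{n/2}N_\eps(s)$ is finite. For $t_2\in(t_0,t]$, use \eqref{key} with $t_1=(t_0+t_2)/2$, together with $P\le Ch^{-n/2}$ and $\mathcal R=0$. This gives
\[
N_\eps(t_2)\le C(t_2-t_0)^{-n/2}\big(1+\sqrt{\delta_0}\,Y\big).
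\]
If $\delta_0$ is small, then $Y\le C$ uniformly in $\eps$. Hence $N\le C\delta_0^{-n/2}$ on $[t-\delta_0,t]$.

\step{3}{the torus} Lemma~\ref{lem:entropy} gives $\int_{t_0}^tJ\le C_\delta$. By Lemma~\ref{lem:torus}, there is $t_1\in[t_0,t-\delta_0]$ with $N(t_1)\le C_\delta\delta_0^{-1/2}$, and $N^*(s)=\sup_{[t_1,s]}N$ is finite. The same lemma and \eqref{key} with $\eps=0$ give
\[
N^*(t_2)\le CN(t_1)+C\sqrt{\delta_0}\,N^*(t_2)+C\int_{t_1}^{t_2}(1+J)N^*\ud s,\qquad t_1\le t_2\le t .
\]
Fix $\delta_0$ small enough to absorb the middle term. Gr\"onwall's inequality bounds $N^*(t)$, and hence $\int_{t_1}^t\mathcal R$, in terms of $\delta,M,\beta,\Omega$.

\step{4}{conclusion} In both cases the right-hand side of \eqref{key}, with $\eps=0$ and the interval $[t-\delta_0,t]$, is now bounded. Let $h\to0$, and use Fatou's lemma and $\chi\ge c$ on $B_1$.
\end{proof}

\section{Regularity}\label{sec:reg}

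\subsection{A Liouville theorem}

Let $\mathcal Q=(-\infty,0)\times\R^d$ and, for $z=(t,x)\in\mathcal Q$, let $Q_R(z)=(t-R^2,t)\times B_R(x)$. We use the standard mean value inequality \cite[Sec.~5.2]{SC}: for every $p>0$, each smooth $v\ge0$ with $\partial_tv\le\Delta v$ in $\mathcal Q$ satisfies
\begin{equation}\label{moser}
v(z)^p\le\frac{C(d,p)}{|Q_R|}\int_{Q_R(z)}v^p\qquad\text{for all }z\in\mathcal Q,\ R>0.
\end{equation}
The next lemma allows a drift whose square has a bounded heat potential, of any size.

\begin{lemma}\label{lem:mean}
Let $u,r,\Psi$ be smooth and nonnegative on $\mathcal Q$, with
\[
\Psi\le K,\qquad(\partial_t-\Delta)\Psi=r^2,\qquad(\partial_t-\Delta)u\le r|\nabla u| .
\]
Then $u(z)\le C(d,K)|Q_R|^{-1}\int_{Q_R(z)}u$ for all $z\in\mathcal Q$ and $R>0$.
\end{lemma}

\begin{proof}
By adding a constant and letting it tend to zero, we may assume $u>0$. Set
\[
b=\exp(K-\Psi),\qquad q=4\exp K,\qquad v=u^q\exp b,\qquad \xi=q\nabla u/u ,
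\]
so that $1\le b\le q/4$. We have
\[
(\partial_t-\Delta)(q\log u)\le r|\xi|+|\xi|^2/q,\qquad(\partial_t-\Delta)b=-br^2-|\nabla b|^2/b .
\]
Since $\nabla\log v=\xi+\nabla b$, it follows that
\[
\frac{(\partial_t-\Delta)v}{v}\le\frac{|\xi|^2}{q}+\big(r|\xi|-br^2\big)-\Big(\frac{|\nabla b|^2}{b}+|\xi+\nabla b|^2\Big)
\le|\xi|^2\Big(\frac1q+\frac1{4b}-\frac1{1+b}\Big)\le0 .
\]
Apply \eqref{moser} with $p=1/q$, and note that $u\le v^{1/q}\le2u$.
\end{proof}

For a family $g(t,x,\mathrm d\e)$ of measures on $\Sp$, write $g_\psi(t,x)=\int_\Sp\psi(\e)\,g(t,x,\mathrm d\e)$.

\begin{proposition}[Liouville theorem]\label{prop:liouville}
Let $g(t,x,\mathrm d\e)$, $(t,x)\in\mathcal Q$, be nonnegative measures whose mass $r=g_1$ is bounded. Suppose that, for every $\psi\in C^\infty(\Sp)$, the function $g_\psi$ is smooth and
\begin{equation}\label{limit}
(\partial_t-\Delta)g_\psi+\nabla\cdot(r\,g_{\e\psi})=0\quad\text{in }\mathcal Q .
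\end{equation}
Suppose also that $\Psi(t,\cdot):=\int_{-\infty}^tG_{t-s}*r(s)^2\ud s\le K$ for all $t<0$. Then $r\equiv0$.
\end{proposition}

\begin{proof}
\textit{Step 1 (a potential for $g$):} Define nonnegative measures $U(t,x,\mathrm d\e)$, of mass $\Psi(t,x)$, by
\[
U_\psi(t,\cdot)=\int_{-\infty}^tG_{t-s}*(rg_\psi)(s)\ud s .
\]
Then $(\partial_t-\Delta)U_\psi=rg_\psi$ in distributions. In particular, $\Psi$ agrees a.e.\ with a smooth solution of $(\partial_t-\Delta)\Psi=r^2$. Duhamel's formula for the bounded solution $g_\psi$ of \eqref{limit} reads
\[
g_\psi(t)=G_{t-s}*g_\psi(s)-\nabla\cdot\int_s^tG_{t-s'}*(rg_{\e\psi})(s')\ud s',\qquad s<t .
\]
By Jensen's inequality, $|G_{t-s}*g_\psi(s)|^2\le\|\psi\|_\infty^2\,G_{t-s}*r(s)^2$, and the integral of this in $s$ is at most $K\|\psi\|^2_\infty$. So on any compact subset of $\mathcal Q$ the first term tends to zero in $L^2$ along some sequence $s\to-\infty$. The integral in the second term converges boundedly to $U_{\e\psi}$. Hence $g_\psi=-\nabla\cdot U_{\e\psi}$, and
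\begin{equation}\label{Ueq}
(\partial_t-\Delta)U_\psi+r\,\nabla\cdot U_{\e\psi}=0\quad\text{in distributions on }\mathcal Q .
\end{equation}

\step{2}{fixing the direction} The measure $U(t,x,\mathrm d\e)\ud t\ud x$ becomes finite after multiplication by $\exp(t-|x|)$. It can therefore be disintegrated as $u^\e(\mathrm dt,\mathrm dx)\,\mu(\mathrm d\e)$, with $\mu$ a finite nonnegative measure on $\Sp$ and $u^\e$ nonnegative Radon measures on $\mathcal Q$. Test \eqref{Ueq} with a countable dense family in $C_c^\infty(\mathcal Q)$. As $\psi$ is arbitrary,
\[
(\partial_t-\Delta+r\,\e\cdot\nabla)u^\e=0\quad\text{for $\mu$-a.e. }\e .
\]
This parabolic operator has smooth coefficients, so it is hypoelliptic and $u^\e$ is a smooth function. Lemma~\ref{lem:mean} applies to $u^\e$ with a constant independent of $\e$. Integrating its conclusion against $\mu$ and against nonnegative test functions of $z$, we get
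\begin{equation}\label{Psimean}
\Psi(z)\le\frac{C(d,K)}{|Q_R|}\int_{Q_R(z)}\Psi\qquad\text{for a.e. }z\in\mathcal Q\text{ and all integers }R\ge1 .
\end{equation}

\step{3}{large scales} Fix $z=(t,x)$. By the semigroup property,
\[
(G_h*\Psi(t-h))(x)=\int_{-\infty}^{t-h}(G_{t-s}*r(s)^2)(x)\ud s\to0\qquad\text{as }h\to\infty .
\]
For $\eps R^2\le h\le R^2$ we have $R^{-d}\le C_\eps G_h$ on $B_R$. So the times before $t-\eps R^2$ contribute $o(1)$ to the average of $\Psi$ over $Q_R(z)$ as $R\to\infty$. The remaining times contribute at most $\eps K$. Thus the average tends to zero, and \eqref{Psimean} gives $\Psi=0$ a.e. Hence $r=0$.
\end{proof}

\subsection{Bounds depending only on the mass}

\begin{proposition}\label{prop:universal}
For $\delta\in(0,1]$ and $k\in\mathbb N$, every classical solution satisfies
\[
\|f(t)\|_{C^k(\Upsilon)}\le C(k,\delta,M,\beta,\Omega)\qquad\text{for }\delta\le t<T.
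\]
\end{proposition}

\begin{proof}
\textit{Step 1 (rescaling):} We first bound $\rho$. Suppose that there are classical solutions $f^i$ and times $t_i\ge\delta$ with $\|\rho^i(t_i)\|_\infty\to\infty$. Choose $(s_i,x_i)$ at which the function
\[
(s,x)\mapsto(s-t_i+\delta/2)^{1/2}\rho^i(s,x),\qquad t_i-\delta/2\le s\le t_i,
\]
is at least half its supremum. Put $\lambda_i=\rho^i(s_i,x_i)$ and $h_i=s_i-t_i+\delta/2\le\delta/2$. Then $h_i\lambda_i^2\to\infty$, so $\lambda_i\to\infty$, and $\rho^i\le3\lambda_i$ for $s_i-h_i/2\le s\le s_i$. Define
\[
g^i(t,x,\e)=\lambda_i^{-1}f^i(s_i+\lambda_i^{-2}t,\ x_i+\lambda_i^{-1}x,\ \e),\qquad -h_i\lambda_i^2/2\le t\le0 .
\]
The density $r^i=g^i_1$ satisfies $r^i(0,0)=1$. For $\psi\in C^\infty(\Sp)$ we have $|g^i_\psi|\le3\|\psi\|_\infty$ and
\[
(\partial_t-\Delta)g^i_\psi=-\nabla\cdot\big((r^i-\beta/\lambda_i)\,g^i_{\e\psi}\big)+\lambda_i^{-2}g^i_{\Delta_\Sp\psi} .
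\]

\step{2}{passage to the limit} Interior estimates for the heat equation bound each $g^i_\psi$ in a H\"older norm on compact subsets of $(-\infty,0]\times\R^d$. The right-hand side involves only moments of the same kind, so Schauder estimates bound all derivatives by induction. Take a diagonal subsequence over a countable dense set of functions $\psi$. Since $|g^i_\psi|\le3\|\psi\|_\infty$, all the $g^i_\psi$ then converge, locally with all derivatives. By positivity, the limits are the moments of a family $g$ of nonnegative measures. It satisfies \eqref{limit}, $r\le3$ and $r(0,0)=1$.

Apply Proposition~\ref{prop:critical} with $\delta/2$ in place of $\delta$. The integral in \eqref{kato} is invariant under the rescaling, and the rescaled domain has duration $\lambda_i^2\delta_0$ and radius $\lambda_i$. Fatou's lemma gives $\Psi\le K$. By Proposition~\ref{prop:liouville}, $r=0$ in $\mathcal Q$. This contradicts $r(0,0)=1$ and the continuity of $r$.

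\step{3}{higher regularity} As $\delta$ was arbitrary, $\rho\le C_\delta$ for $t\ge\delta/2$. For these times \eqref{norm} is a linear uniformly parabolic equation on $\Upsilon$, in divergence form and with bounded drift. The local boundedness and H\"older estimates for such equations \cite[Ch.~III]{LSU} control $f$ in terms of its mass. Then $\rho$ is H\"older continuous as well, and repeated interior Schauder estimates give the claim.
\end{proof}

\section{Well-posedness}\label{sec:wp}

Let $S(t)$ be the semigroup generated by $\Delta+\Delta_\Sp$, and let
\[
\mathcal Bg(t)=-\int_0^t\nabla\cdot S(t-s)(\e\,g(s))\ud s .
\]
We use space-time estimates of the kind introduced for the Navier--Stokes equations in \cite{FJR}. With $m=d+2$ and $T\le1$,
\begin{equation}\label{linear}
\begin{gathered}
\|S(\cdot)g_0\|_{X_T}\le C\|g_0\|_{L^d(\Omega;E)},\\
\|\mathcal Bg\|_{X_T}\le C\sqrt T\|g\|_{X_T},\qquad
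\|\mathcal Bg\|_{X_T}\le C\|g\|_{L^{m/2}((0,T)\times\Omega;E)} .
\end{gathered}
\end{equation}
These reduce to scalar estimates, because the angular heat flow and multiplication by $\e$ are bounded on $E$. For the first, let $v=G_t*\|g_0\|_E$. The $L^d$ energy estimate bounds $v^{d/2}$ in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2m/d}_{t,x}$. For the other two, note that the gradient of the heat kernel of $\Omega$ is bounded by $C(|x|+\sqrt t)^{-d-1}$ for $t\le1$. On $(0,T)\times\Omega$ it therefore has $L^1$ norm at most $C\sqrt T$ and lies in weak $L^{m/(m-1)}$. Young's inequality and its weak-type version apply.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
\textit{Step 1 (smooth data):} Let $0\le f_0\in C_c^\infty(\Upsilon)$. The operator $\nabla S(t)$ has norm at most $Ct^{-1/2}$ on $L^1\cap L^\infty(\Upsilon)$. The contraction principle therefore solves
\begin{equation}\label{duhamel}
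f=S(\cdot)f_0+\mathcal B((\rho-\beta)f)
\end{equation}
in $L^\infty(0,T;L^1\cap L^\infty(\Upsilon))$, for a time $T$ depending only on a bound for $\|f_0\|_{L^1\cap L^\infty}$. This $f$ is an energy solution of a linear equation with bounded drift. It conserves mass, and testing with its negative part shows that $f\ge0$. By parabolic regularity it is a classical solution. Proposition~\ref{prop:universal} prevents $\|f(t)\|_\infty$ from blowing up, so $f$ is global.

\step{2}{approximation} For $f_0$ as in the theorem, disintegration in $x$ shows that $f_0\in L^d(\Omega;E)$. Let $f_0^i=\zeta_iS(1/i)f_0$, where $\zeta_i=1$ on the torus, and $\zeta_i\uparrow1$ are smooth compactly supported nonnegative cutoffs on $\R^d$. These data are nonnegative, belong to $C_c^\infty(\Upsilon)$, have mass at most $M$, and converge to $f_0$ in $L^d(\Omega;E)$. Let $f^i$ be the solutions from Step 1. By \eqref{linear},
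\[
\omega(t):=\sup_i\|S(\cdot)f_0^i\|_{X_t}\to0\qquad\text{as }t\to0 .
\]
The functions $y_i(t)=\|f^i\|_{X_t}$ are continuous and vanish at $0$. By \eqref{duhamel} and \eqref{linear}, $y_i(t)\le\omega(t)+C\sqrt t\,y_i(t)+Cy_i(t)^2$. A continuity argument gives $t_*>0$ such that
\begin{equation}\label{small}
\|f^i\|_{X_t}\le4\omega(t)\qquad\text{for all }i\text{ and }t\le t_* .
\end{equation}
For $t\ge t_*$ the densities $\rho^i(t)$ are bounded in $L^1\cap L^\infty$ by Proposition~\ref{prop:universal}. Hence $(f^i)$ is bounded in every $X_T$.

\step{3}{convergence} By Proposition~\ref{prop:universal} and the equation, a subsequence converges in $C^\infty_{loc}((0,\infty)\times\Upsilon)$. The limit $f$ is nonnegative, satisfies \eqref{universal}, and lies in every $X_T$ by Fatou's lemma. By \eqref{small}, the contribution of the interval $(0,t)$ to the weak formulation for $f^i$ tends to zero with $t$, uniformly in $i$. We can therefore pass to the limit in \eqref{weak}.

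\step{4}{uniqueness} Let $f,\tilde f\in X_T$ be solutions with the same datum. Extend $w=f-\tilde f$ by zero to negative times. Then, in distributions on $(-\infty,T)\times\Upsilon$,
\[
(\partial_t-\Delta-\Delta_\Sp)w=-\nabla\cdot(\e g),\qquad g=(\rho-\beta)w+\langle w,1\rangle\tilde f .
\]
Suppose that $w$ vanishes up to some time $t_0\in[0,T)$, and let $I=(t_0,t_0+\eps)$ with $\eps$ small. Testing with spherical harmonics and using uniqueness for the scalar heat equation in $L^m$, we find $w=\mathcal Bg$ on $I$. By \eqref{linear}, with all norms taken in $L^m(I\times\Omega;E)$,
\[
\|w\|\le C\big(\sqrt\eps+\|f\|+\|\tilde f\|\big)\|w\| .
\]
For small $\eps$ this forces $w=0$ on $I$. Hence $w=0$ on $(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\rho_0\in L^2(\Omega)$, Theorem~\ref{thm:critical} provides a solution $f$, and uniqueness follows from Remark~\ref{rem:veryweak}. It remains to check that $f$ is a weak solution. Test the equation for $f^i$ with $f^i$, and apply Ladyzhenskaya's inequality to $x\mapsto\|f^i(t,x,\cdot)\|_{L^2(\Sp)}$. This gives
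\[
\frac12\frac{\mathrm d}{\mathrm dt}\|f^i\|_{L^2}^2+\|\nabla f^i\|_{L^2}^2+\|\partial_\theta f^i\|_{L^2}^2
=\int_\Upsilon\rho^if^i\,\e\cdot\nabla f^i\le C\|\rho^i\|_{L^4}\|f^i\|_{L^2}^{1/2}\|f^i\|_{H^1}^{3/2}.
\]
By Young's inequality,
\[
\frac{\mathrm d}{\mathrm dt}\|f^i\|_{L^2}^2+\|f^i\|_{H^1}^2\le C\big(1+\|\rho^i\|_{L^4}^4\big)\|f^i\|_{L^2}^2 .
\]
We have $\|f_0^i\|_{L^2}\le\|f_0\|_{L^2}$, and $(\rho^i)$ is bounded in $L^4((0,T)\times\Omega)$. Gr\"onwall's inequality and lower semicontinuity give $f\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Consequently $f\in L^4((0,T)\times\Omega;L^2(\Sp))$ and $\rho f\in L^2((0,T)\times\Upsilon)$. The equation then gives $\partial_tf\in L^2(0,T;H^1(\Upsilon)')$, and so $f\in C([0,T];L^2(\Upsilon))$.
\end{proof}

\section{Extension to arbitrary measures}\label{sec:measure}

In this section $\Omega$ is the torus. Proposition~\ref{prop:universal} already gives compactness for positive times when the data are merely bounded in mass. To recover the initial datum we must show that the flux $\rho f$ does not concentrate at $t=0$. This follows from an integrability estimate for $\rho$ with exponent above two.

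\begin{proposition}\label{prop:tail}
Let $f$ be a classical solution, let $0<t_1<t_2<T$ with $t_2-t_1\le1$, and set $\mathcal D=1+\int_{t_1}^{t_2}J\ud t$. Then, for all $A\ge1$,
\[
\big|\{(t,x)\in(t_1,t_2)\times\Omega:\ \rho(t,x)>2A\}\big|\le C\,\mathcal D\,A^{-19/9}.
\]
\end{proposition}

\begin{proof}
Put $\lambda=A^{-1/3}$ and $\ell=A^{-5/9}$, so that $\ell\le\lambda\le1$. In two-point integrals, $x$ ranges over a periodic cell, $y$ over $\R^2$, and $\e,\e'$ over $\Sp$ whenever they occur. We write $z=x-y$.

\step{1}{interaction functionals} Let $\Gamma(z,\e,\e')$ be smooth, with $|\Gamma|\le C$ and $\Gamma=0$ for $|z|\ge4$. Assume that it is invariant under simultaneous rotations of $z,\e,\e'$, so that $(\partial_\theta+\partial_{\theta'}+z^\perp\cdot\nabla_z)\Gamma=0$ with $z^\perp=(-z_2,z_1)$. Set
\[
[g_1,g_2]=\int\Gamma(z,\e,\e')\,g_1(x,\e)\,g_2(y,\e').
\]
Integration by parts gives
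\[
[\partial_{x_k}g_1,g_2]=-[g_1,\partial_{y_k}g_2],\qquad
[\partial_\theta g_1,g_2]=\int\Gamma g_1\,(z^\perp\cdot\nabla g_2-\partial_{\theta'}g_2),
\]
and similarly with the roles of $g_1$ and $g_2$ exchanged. A derivative can thus be moved from one factor to the other without differentiating $\Gamma$. Hence
\begin{equation}\label{bracket}
|[\mathcal Lg_1,g_2]|+|[g_1,\mathcal Lg_2]|+|[g_1,\Delta g_2]|\le C\|g_1\|_{W^{1,1}(\Upsilon)}\|g_2\|_{W^{1,1}(\Upsilon)} .
\end{equation}

\step{2}{nearby particles with different orientations} Take $\Gamma=\zeta(z)\arctan(z\cdot(\e-\e')/\lambda)$, where $\zeta\ge0$ is a fixed radial cutoff, equal to one on $B_3$ and supported in $B_4$. By \eqref{norm}, \eqref{bracket} and \eqref{CS},
\[
\frac{\mathrm d}{\mathrm dt}[f,f]\ge\int f(x,\e)f(y,\e')\,(\rho(x)\e-\rho(y)\e')\cdot\nabla_z\Gamma-C(1+J).
\]
The term containing $\nabla\zeta$ is bounded by $C\|\rho\|_{L^2}^2\le C(1+J)$. The other term has a nonnegative integrand, because
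\[
(\rho(x)\e-\rho(y)\e')\cdot(\e-\e')=\tfrac12(\rho(x)+\rho(y))|\e-\e'|^2 .
\]
For $|z|\le3\lambda$ the argument of the arctangent lies in $[-6,6]$. Since $|[f,f]|\le C$, integration in time gives
\begin{equation}\label{morawetz}
\int_{t_1}^{t_2}\!\!\int_{|z|\le3\lambda}f(x,\e)\,\rho(y)\,w(y,\e)\le C\lambda\mathcal D,\qquad
w(y,\e):=\int_\Sp|\e-\e'|^2f(y,\e')\ud\e' .
\end{equation}

\step{3}{the truncated density} Let $\bar\rho=\min\{\rho,A\}$. For fixed $\e$ we have $\rho\p=\rho^2\e+\rho\int(\e'-\e)f\ud\e'$. By \eqref{CS} and the Cauchy--Schwarz inequality,
\[
|\nabla\cdot(\rho\p)-\e\cdot\nabla\rho^2|\le|\nabla\rho|\sqrt{\rho w}+\rho\sqrt{jw}\le2\rho\sqrt{jw}.
\]
Multiply $\partial_t\rho+\nabla\cdot(\rho\p)=\Delta\rho+\beta\nabla\cdot\p$ by $\mathbf 1_{\{\rho<A\}}$, and use Kato's inequality $\Delta\bar\rho\le\mathbf 1_{\{\rho<A\}}\Delta\rho$. For every $\e$ we obtain, in distributions,
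\begin{equation}\label{trunc}
\partial_t\bar\rho+\e\cdot\nabla\bar\rho^2\ge\Delta\bar\rho-\beta\sqrt{\rho j}-2\sqrt{A\,j\,\rho\,w}.
\end{equation}

\step{4}{a second functional} Let $\eta_\ell$ be a standard nonnegative radial mollifier supported in $B_\ell$. Let $\gamma:\R\to[0,1]$ be a fixed smooth function, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. Now take
\[
\Gamma(z,\e)=\ell\,\gamma(z\cdot\e/\lambda)\int_0^\infty\eta_\ell(z-s\e)\ud s .
\]
This kernel is rotation invariant, is supported in $|z|\le3\lambda$, and satisfies
\[
0\le\Gamma\le C,\qquad|\e\cdot\nabla_z\Gamma-\ell\eta_\ell|\le C/\lambda .
\]
Let $\mathcal I=[f,\bar\rho/2\pi]=\int\Gamma(z,\e)f(x,\e)\bar\rho(y)$, so that $0\le\mathcal I\le C$. By \eqref{norm}, \eqref{trunc}, \eqref{bracket} and \eqref{CS},
\[
\mathcal I'\ge\int(\e\cdot\nabla_z\Gamma)\,f(x,\e)\,\bar\rho(y)\big(\rho(x)-\bar\rho(y)\big)-C(1+J)
-C\sqrt A\int_{|z|\le3\lambda}f(x,\e)\sqrt{j\rho w}\,(y,\e).
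\]
By the Cauchy--Schwarz inequality and \eqref{morawetz}, the time integral of the last term is at most $C\sqrt{A\lambda}\,\mathcal D$ in absolute value. Replacing $\e\cdot\nabla_z\Gamma$ by $\ell\eta_\ell$ changes the first term by at most $C\lambda^{-1}\|\rho\|_{L^2}^2$. Since $\sqrt{A\lambda}=\lambda^{-1}=A^{1/3}$, we get
\begin{equation}\label{burgers}
\ell\int_{t_1}^{t_2}\!\!\int\eta_\ell(x-y)\,\rho(x)\bar\rho(y)\big(\rho(x)-\bar\rho(y)\big)\le C\mathcal DA^{1/3}.
\end{equation}

\step{5}{conclusion} Write $\rho=\bar\rho+u$ with $u=(\rho-A)_+$. Then
\[
\rho(x)\bar\rho(y)\big(\rho(x)-\bar\rho(y)\big)=\bar\rho(x)\bar\rho(y)\big(\bar\rho(x)-\bar\rho(y)\big)+u(x)\bar\rho(y)\big(2\bar\rho(x)+u(x)-\bar\rho(y)\big).
\]
The first term is antisymmetric in $(x,y)$, so it integrates to zero against $\eta_\ell(x-y)$. The second is at least $Au(x)\bar\rho(y)$, because $\bar\rho(x)=A$ wherever $u(x)>0$. Thus \eqref{burgers} yields
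\[
\big|\{\rho>2A,\ \eta_\ell*\bar\rho\ge A/2\}\big|\le C\mathcal D\,\ell^{-1}A^{-8/3}=C\mathcal DA^{-19/9}.
\]
On the rest of $\{\rho>2A\}$ we have $\bar\rho-\eta_\ell*\bar\rho>A/2$. Moreover,
\[
\|\bar\rho-\eta_\ell*\bar\rho\|_{L^2}^2\le\ell^2\|\nabla\bar\rho\|_{L^2}^2\le\ell^2AJ .
\]
By Chebyshev's inequality, that set has measure at most $4\mathcal D\ell^2/A=4\mathcal DA^{-19/9}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $f^i$ be the global classical solution with datum $S(1/i)f_0$, and let $0<t\le1$. Apply Proposition~\ref{prop:tail} on $(t,2t)$ at the levels $2^kA$, $k\ge0$, and sum. With Lemma~\ref{lem:entropy} this gives
\[
\int_t^{2t}\!\!\int_\Omega(\rho^i)^2\le2AMt+CA^{-1/9}\log(2+1/t).
\]
For $A=t^{-9/10}$ the right-hand side is at most $Ct^{1/10}\log(2+1/t)$. Summing over dyadic time intervals, we find
\begin{equation}\label{nolayer}
\int_0^t\!\int_\Upsilon\rho^if^i=\int_0^t\!\int_\Omega(\rho^i)^2\le Ct^{1/11}\qquad\text{for all $i$ and }0<t\le1 .
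\end{equation}
By Proposition~\ref{prop:universal}, a subsequence converges in $C^\infty_{loc}((0,\infty)\times\Upsilon)$ to some $f\ge0$ satisfying \eqref{universal}. By Fatou's lemma $f$ also satisfies \eqref{nolayer}, so $f\in L^2_{loc}([0,\infty)\times\Omega;E)$. The mass bound and \eqref{nolayer} make the contribution of $(0,t)$ to the weak formulation uniformly small. Since $S(1/i)f_0\to f_0$ weakly, \eqref{weak} holds in the limit. For $\varphi\in C^\infty(\Upsilon)$, the same bounds give $|\int\varphi f(t)-\int\varphi\ud f_0|\le C_\varphi t^{1/11}$. This proves the last assertion.
\end{proof}

\appendix

\section{Properties of the test function}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
Put $q=\sigma/(4ah)$ and $z=\tau/\sqrt h$. Write $V=V_h=WZ$, with $W=h^{-n/2}\exp(-q)$ and $Z=F(z)$. We regard these as functions of $(h,\tau,\sigma)$, and the subscripts $\tau,\sigma$ denote derivatives. The regularity of $V$ and property (i) are immediate from \eqref{V}.

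\step{1}{monotonicity} We have $\e\cdot\nabla=\partial_\tau$ and $W_\tau=q(a'/a)W\le0$. Since $a\ge1$,
\[
-V_\tau\ge-WZ_\tau=h^{-d/2}\exp(-q-z^2/4)\ge h^{-d/2}\exp(-|x|^2/4h)\ge G_h(x).
\]
This is (ii).

\step{2}{the parabolic operator} Let $x'=x-\tau\e$, so that $|x'|^2=\sigma$. Then
\begin{gather*}
\nabla\tau=\e,\qquad\nabla\sigma=2x',\qquad\Delta\sigma=2n,\\
\nabla_\Sp\tau=x',\qquad\Delta_\Sp\tau=-n\tau,\qquad\nabla_\Sp\sigma=-2\tau x',\qquad\Delta_\Sp\sigma=2n\tau^2-2\sigma .
\end{gather*}
On functions of $(\tau,\sigma)$ the chain rule therefore gives
\[
\Delta+\Delta_\Sp=(1+\tau^2)(4\sigma\partial_\sigma^2+2n\partial_\sigma)+(1+\sigma)\partial_\tau^2-4\tau\sigma\partial_\tau\partial_\sigma-2\sigma\partial_\sigma-n\tau\partial_\tau .
\]
Direct differentiation shows that
\[
\partial_hW=a(4\sigma\partial_\sigma^2+2n\partial_\sigma)W=h^{-1}(q-n/2)W,\qquad\partial_hZ=Z_{\tau\tau},\qquad\sigma V_\sigma=-qV .
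\]
Also $1+\tau^2=a$ for $\tau\le0$, and $a=1$ for $\tau>0$. Hence, for $\tau\neq0$,
\begin{multline}\label{error}
(\Delta+\Delta_\Sp-\partial_h)V=z_+^2(q-n/2)V+(1+\sigma)(W_{\tau\tau}Z+2W_\tau Z_\tau)+\sigma WZ_{\tau\tau}\\
+4\tau\partial_\tau(qV)+2qV-n\tau V_\tau .
\end{multline}

\step{3}{estimates} We have $|a'|\le2\sqrt a$, $|a''|\le2$ and $|\tau a'|\le2a$. For $h\le2$ it follows that
\begin{gather*}
|\partial_\tau^kW|\le C(1+q)^ka^{-k/2}W\quad(k=1,2),\qquad|\tau q_\tau|\le2q,\qquad\sigma=4ahq,\qquad a\le1+2z^2,\\
|Z_\tau|=h^{-1/2}\exp(-z^2/4),\qquad|Z_{\tau\tau}|\le h^{-1}|z|\exp(-z^2/4),\qquad|\nabla V|\le|V_\tau|+\sqrt{q/h}\,V .
\end{gather*}
Thus each term in \eqref{error}, as well as $|\nabla V|$ and $V$, is bounded by
\[
Ch^{-1/2}(1+q)^3\,W\,\big[(1+z_+^2)F(z)+(1+|z|)^3\exp(-z^2/4)\big].
\]
The bracket is at most $CF(z/\sqrt2)$. Indeed, for $z\le0$ it is bounded, while $F(z/\sqrt2)\ge F(0)$. For $z\ge0$ we have $F(z)\le C\exp(-z^2/4)$ and $F(z/\sqrt2)\ge c(1+z)^{-1}\exp(-z^2/8)$. Finally, $(1+q)^3\exp(-q)\le C\exp(-q/2)$. Since $V_{2h}=(2h)^{-n/2}\exp(-q/2)F(z/\sqrt2)$, property (iii) follows.
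\end{proof}

\end{document}
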